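\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\wreath}{wr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Edge-Transitive Graphs of Almost Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the structure of the connected vertex- and edge-transitive graphs of order $n$, of every valency, for a set of integers $n$ of density one. Each is a blow-up of a direct product of complete graphs and a normal multicover of an explicit one-dimensional affine graph. The fibres of the multicover are smaller than any prescribed function tending to infinity. It follows that, for almost all $n$, every connected symmetric graph of order $n$ has a semiregular automorphism with equally few cycles. We also count the graphs: for almost all $n$ there are $\exp((0.721\ldots+o(1))(\log\log n)^2)$ of them, and the logarithm of their number is normally distributed.
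\end{abstract}
\maketitle

\section{Introduction}

Corr and Praeger \cite{CP} classified the connected normal edge-transitive Cayley graphs of the Frobenius groups of order $pq$. Their graphs are of three kinds: lexicographic products with an edgeless graph, direct products with a complete graph, and graphs built from a one-dimensional affine group. Four graphs of the last kind have additional symmetry, coming from simple groups. One may ask how much of this picture survives if the graph need not be a Cayley graph and its order may have any number of prime factors. In this paper we show that, up to a small multicover, the same three ingredients account for \emph{all} vertex- and edge-transitive graphs of almost every order.

Let $\F$ be the family of finite connected graphs, with at least two vertices, which are vertex-transitive and edge-transitive. Call an integer $m$ \emph{exceptional} if some nonabelian simple group other than $A_m$ has a maximal subgroup of index $m$. Call a factorisation $n=ab$ \emph{admissible} if
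\begin{itemize}
\item $a$ is odd and square-free, and each prime divisor of $a$ exceeds $b$; and
\item each exceptional divisor of $n$ divides $b$.
\end{itemize}

\begin{theorem}\label{main}
Let $n=ab$ be an admissible factorisation, and let $\Gamma\in\F$ have order dividing $n$. Then there are integers $s\geq0$, $t_1,\dots,t_s\geq5$ and $u\geq1$ such that
\begin{align*}
\Gamma&\cong(K_{t_1}\times\dots\times K_{t_s}\times\Delta)[\overline{K_u}],\\
\Aut\Gamma&\cong S_u\wreath\,(S_{t_1}\times\dots\times S_{t_s}\times\Aut\Delta),
\end{align*}
where either $s\geq1$ and the factor $\Delta$ is omitted, or $\Delta\in\F$ and the following hold:
\begin{enumerate}
\item $\Delta$ is a $b$-inflation of an affine graph $\Sigma(c,H,g)$ with $c\mid a$, as defined in Constructions \ref{affine} and \ref{inflation};
\item the fibres of this inflation, which have size dividing $b$, are the orbits of a normal subgroup $R$ of $\Aut\Delta$, and $(\Aut\Delta)/R\cong\langle H,g\rangle\leqslant\Hol(\Z_c)$.
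\end{enumerate}
\end{theorem}

The factorisation $n=1\cdot n$ is always admissible, and gives no information. Let $\beta(n)$ be the least $b$ in an admissible factorisation of $n$. Our second result says that $\beta(n)$ is usually very small. Throughout, \emph{almost all} means all outside a set of natural density zero.

\begin{theorem}\label{density}
For every $\varepsilon>0$ there is a $b_0$ such that the integers $n$ with $\beta(n)>b_0$ have upper density at most $\varepsilon$. Hence, if $\psi(n)\to\infty$, however slowly, then $\beta(n)\leq\psi(n)$ for almost all $n$.
\end{theorem}

It follows that a symmetric (that is, arc-transitive) graph of typical order is very nearly a circulant.

\begin{corollary}\label{circulant}
A connected symmetric graph of order $n$ has a semiregular automorphism with exactly $\beta(n)$ cycles. In particular, if $\psi(n)\to\infty$, then for almost all $n$ every such graph has a semiregular automorphism with at most $\psi(n)$ cycles.
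\end{corollary}

The description is precise enough to count the graphs. Let $f(n)$ be the number of graphs of order $n$ in $\F$, up to isomorphism, and let $f_{\rm sym}(n)$ be the number of these which are symmetric. Let $G(n)$ be the number of subgroups of the unit group $\Z_n^*$. Martin and Troupe \cite[Theorem 1.1]{MT} found explicit constants $\mu\approx0.72109$ and $\sigma>0$ such that, for each real $z$, the set of $n$ with
\begin{equation}\label{EK}
\log G(n)<\mu(\log\log n)^2+z\sigma(\log\log n)^{3/2}
\end{equation}
has density $\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-t^2/2}\,dt$.

\begin{theorem}\label{count}
For almost all $n$, both $\log f(n)$ and $\log f_{\rm sym}(n)$ are equal to
\[
\log G(n)+O(\log\log n\cdot\log\log\log n).
\]
Consequently the normal law \eqref{EK} holds with $f(n)$ or $f_{\rm sym}(n)$ in place of $G(n)$, and both numbers are $\exp((\mu+o(1))(\log\log n)^2)$ for almost all $n$.
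\end{theorem}

\begin{remark}\label{remarks}
\begin{enumerate}
\item If $b=1$ then $\Delta$ is itself an affine graph, and every graph of the shape given in Theorem \ref{main} lies in $\F$. The theorem is then an exact list. This is the case for a set of $n$ of positive lower density (Remark \ref{positive}).
\item If $b>1$ then some inflations are not edge-transitive, and we do not decide which. Nor do we obtain anything when $\beta(n)=n$, as happens for powers of $2$.
\item The function $\psi$ cannot be replaced by a constant. An automorphism of the $j$-cube $Q_j$ has order at most $2\cdot3^{j/3}$, and so has at least $2^{j-1}3^{-j/3}$ cycles. For $j\geq3$ the same lower bound holds for the symmetric graphs $Q_j[\overline{K_u}]$, whose orders have positive density.
\item For square-free orders there is a structure theorem with no exceptional set, in which other simple groups appear (Theorem \ref{squarefree}).
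\end{enumerate}
\end{remark}

Section \ref{background} reviews earlier work, and gives the constructions and two general lemmas. In Section \ref{classification} we prove Theorem \ref{main} and Corollary \ref{circulant}. Theorem \ref{density} is proved in Section \ref{arithmetic}, and Theorem \ref{count} in Section \ref{enumeration}. The classification of finite simple groups is used only through the results quoted in the proofs of Theorem \ref{squarefree} and Lemma \ref{sparse}.

\section{Background and Examples}\label{background}

Classifications of edge-transitive graphs which allow any valency have mostly concerned orders with very few prime factors. The symmetric graphs of prime order were found by Chao \cite{Chao}, those of order $2p$ by Cheng and Oxley \cite{CO}, and those of order $pq$ by Praeger, Wang and Xu \cite{PWX,PX,WX}. For more general orders it is usual to bound the valency. This is the setting of Conder, Li and Poto\v cnik \cite{CLP} for orders $kp$ and $kp^2$, and of the main reduction theorem of Li, Lu and Wang \cite{LLW} for square-free orders.

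Another approach prescribes a regular subgroup. Symmetric circulants were described by Li, Maru\v si\v c and Morris \cite{LMM} for square-free orders, and by Kov\'acs \cite{Kov} and Li \cite{Li} in general. Their description uses the same two graph products as Theorem \ref{main}, in which no regular subgroup is assumed.

The model for a statement about almost all orders is the theorem of Cameron, Neumann and Teague \cite{CNT} that, for almost all $n$, the only primitive groups of degree $n$ are $A_n$ and $S_n$. Heath-Brown, Praeger and Shalev \cite{HPS} extended it to quasiprimitive groups. Here the groups are imprimitive, so we must control all divisors of $n$ at once, and then reconstruct the graph from a normal quotient. The device of separating the small and large prime factors of a typical integer has been used for abstract groups by Erd\H os and P\'alfy \cite{EP} and by Dietrich and Wilson \cite{DW}.

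\subsection{Products, Twins and Normal Quotients}\label{products}

In the \emph{direct product} $\Sigma\times\Delta$, two pairs are adjacent when they are adjacent in both coordinates. In the \emph{blow-up} $\Sigma[\overline{K_u}]$, with vertex set $V\Sigma\times\{1,\dots,u\}$, two pairs are adjacent when they are adjacent in the first coordinate. If $\Sigma\in\F$, then $\Sigma[\overline{K_u}]\in\F$, and $K_t\times\Sigma\in\F$ for $t\geq3$.

Two vertices are \emph{twins} if they have the same neighbours, and a graph is \emph{twin-free} if no two distinct vertices are twins. Identifying twins in $\Gamma\in\F$ produces a twin-free graph $\Gamma^*\in\F$, and
\begin{equation}\label{twins}
\Gamma\cong\Gamma^*[\overline{K_u}],\qquad \Aut\Gamma\cong S_u\wreath\Aut\Gamma^*,
\end{equation}
where $u$ is the size of a class of twins. In a regular graph, $v'$ is a twin of $v$ as soon as it is adjacent to every neighbour of $v$.

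For $N\unlhd\Aut\Gamma$, the \emph{normal quotient} $\Gamma_N$ has the $N$-orbits as vertices, two of them being adjacent if an edge of $\Gamma$ joins them. We often use the following consequence of connectivity and edge-transitivity: if $\Gamma\in\F$ and an $\Aut\Gamma$-invariant partition of $V\Gamma$ has more than one part, then \emph{every} edge joins two different parts.

\subsection{Examples \& Constructions}

Let $c$ be square-free. The holomorph $\Hol(\Z_c)=\prod_{p\mid c}\AGL(1,p)$ consists of the maps $x\mapsto\alpha x+\gamma$ with $\alpha\in\Z_c^*$ and $\gamma\in\Z_c$. We call $\alpha$ the \emph{multiplier} of the map, and write $C$ for the group of translations.

\begin{construction}\label{affine}
Let $H\leqslant\Hol(\Z_c)$ and $g\in\Hol(\Z_c)$ be such that $H\cap C=1$ and the group $X=\langle H,g\rangle$ contains $C$. The \emph{affine graph} $\Sigma(c,H,g)$ has as vertices the right cosets of $H$ in $X$, with distinct cosets $Hx$ and $Hy$ adjacent if $yx^{-1}\in HgH\cup Hg^{-1}H$.
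\end{construction}

This graph has order $cm$, where $m$ is the order of the cyclic group $X/CH$. If $c=1$ it is a single vertex. Otherwise it is connected, and $X$ is transitive on its vertices and edges.

\begin{example}
Let $B\cong H$ be the group of multipliers of $H$. If $B$ has a complement in the group of multipliers of $X$, then the preimage of this complement is a regular normal subgroup of $X$. In that case $\Sigma(c,H,g)$ is a normal edge-transitive Cayley graph in the sense of \cite{P99}. The graphs $\Gamma(pq,\ell,i)$ of \cite{CP} are affine graphs, with $c=p$ if $q\nmid\ell$ and $c=pq$ if $q\mid\ell$.
\end{example}

\begin{construction}\label{inflation}
Let $\Sigma=\Sigma(c,H,g)$ and $X$ be as above, with $c>1$, and let $b\geq1$. Choose a divisor $k$ of $b$ and a normal subgroup $X_1$ of $X$ of index at most $b!$. Assign to each arc $(x,y)$ of $\Sigma$ a nonzero $k\times k$ zero-one matrix $\rho(x,y)$, so that $\rho$ is constant on $X_1$-orbits and $\rho(y,x)$ is the transpose of $\rho(x,y)$. The graph on $V\Sigma\times\{1,\dots,k\}$ in which $(x,i)$ is adjacent to $(y,j)$ when $(x,y)$ is an arc and $\rho(x,y)_{ij}=1$ is a \emph{$b$-inflation} of $\Sigma$. Its \emph{fibres} are the sets $\{x\}\times\{1,\dots,k\}$. For $c=1$, a $b$-inflation is any graph of order dividing $b$, regarded as a single fibre.
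\end{construction}

Thus an inflation is specified by $X_1$ and at most $2\cdot b!$ matrices of size at most $b$, whatever the order and valency of $\Sigma$. The only $1$-inflation of $\Sigma$ is $\Sigma$.

\subsection{Permutation Groups and Group Actions}

For a permutation group $L$ and a set $O$ of points, $L_O$ and $L_{(O)}$ are the setwise and pointwise stabilisers, and $L^O$ is the group induced on $O$ by $L_O$. The first lemma is a general form of an argument familiar from the study of circulants.

\begin{lemma}\label{twinlemma}
Let $\Gamma\in\F$ be twin-free, and let $L\unlhd\Aut\Gamma$. Suppose that, for each $L$-orbit $O$, the group $L^O$ has exactly one maximal normal subgroup, and let $J_O$ be its preimage in $L$. Then $J_O$ is independent of $O$.
\end{lemma}
\begin{proof}
Suppose not. Grouping the $L$-orbits according to $J_O$ gives an invariant partition with more than one part. So if $\{v,w\}$ is any edge, and $O=v^L$, $O'=w^L$, then $J_O\neq J_{O'}$. The only maximal normal subgroup of $L$ containing $L_{(O')}$ is $J_{O'}$, and hence $L_{(O')}\not\leqslant J_O$. The image of $L_{(O')}$ in $L^O$ is therefore a normal subgroup lying in no maximal normal subgroup, so it is all of $L^O$. Thus $w$ is adjacent to every vertex of $O$. As $w$ was any neighbour of $v$, all vertices of $O$ are twins. Since $L^O\neq1$, this is a contradiction.
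\end{proof}

\begin{lemma}\label{split}
Let $Y$ be a transitive group of degree $d$ with a cyclic normal subgroup $C$ of square-free order $c$. Suppose that $p^2\nmid d$ for each prime $p\mid c$. Then $C$ is semiregular, and there is a homomorphism $Y\to\Hol(\Z_c)$ mapping $C$ isomorphically onto the translations.
\end{lemma}
\begin{proof}
Every subgroup of $C$ is normal in $Y$, so $C$ is semiregular. Let $C_p$ be its subgroup of prime order $p$. A Sylow $p$-subgroup $P$ of $Y$ contains $C_p$ and has an orbit $v^P$ of length exactly $p$, so $P=C_p\rtimes P_v$. By Gasch\"utz's theorem \cite[I.17.4]{Hup}, $C_p$ has a complement in $Y$. These complements have pairwise coprime indices, so their intersection $A$ is a complement to $C$. The action of $A$ on $C$ gives the required map $Y=C\rtimes A\to C\rtimes\Aut C$.
\end{proof}

\section{The Classification}\label{classification}

Fix an admissible factorisation $n=ab$, and let $\pi$ be the set of primes which are at most $b$. A divisor of $n$ is a $\pi$-number if and only if it divides $b$.

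\begin{lemma}\label{simple}
Let $T$ be a nonabelian simple group which is not a $\pi$-group. Suppose that $T$ is transitive of degree $t>1$, where $t\mid n$. Then $T=A_t$ in its natural action and $t>b$. Moreover $t\geq9$, or $t=5$ and $b=1$.
\end{lemma}
\begin{proof}
Let $H$ be a point stabiliser, and let $K$ be a maximal subgroup containing $H$, of index $t_0$. As $T$ embeds in $S_{t_0}$, we have $t_0>b$. So $t_0$ is not exceptional, whence $T\cong A_{t_0}$ and $K\cong A_{t_0-1}$. The groups $A_5$, $\PSL(2,7)$ and $A_6$ show that $6,7,8,10$ and $15$ are exceptional. In particular $t_0=5$ or $t_0\geq9$.

If $t_0=5$ then $b\leq4$, so neither $10$ nor $15$ divides $n$. Hence $n$ is coprime to $6$, which gives $b=1$ and, as $|K|=12$, also $H=K$.

Let $t_0\geq9$ and suppose that $H<K$. Let $t'$ be the index in $K$ of a maximal subgroup of $K$ containing $H$. Then $t_0t'\mid n$ and $t'\geq t_0-1\geq b$. If $t'$ is not exceptional then $t'=t_0-1$. If it is exceptional then $t'\leq b$, and again $t'=t_0-1$. So $\binom{t_0}2$ divides $n$. But this number exceeds $b$, and it is exceptional because $A_{t_0}$ is primitive on pairs. Hence $H=K$.
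\end{proof}

In the next three lemmas $\Gamma\in\F$ is twin-free of order dividing $n$, and $Y=\Aut\Gamma$. Let $R$ be the largest normal $\pi$-subgroup of $Y$, and call its orbits \emph{fibres}. Their common size $k$ is a $\pi$-number dividing $n$, so $k\mid b$. Thus a permutation group which fixes each fibre setwise is a $\pi$-group. In particular $Y/R$ acts faithfully on the set of fibres.

We write $O^\pi(M)$ for the smallest normal subgroup of a group $M$ whose quotient is a $\pi$-group. It is characteristic in $M$, and itself has no nontrivial $\pi$-quotient.

\subsection{Normal Subgroups of $Y/R$}

\begin{lemma}\label{minimal}
Let $M/R$ be a nontrivial elementary abelian normal subgroup, or a nonabelian minimal normal subgroup, of $Y/R$. Then either $M/R\cong\Z_p$ with $p\mid a$, or $M/R\cong A_t$, with $t$ as in Lemma \ref{simple}, acting naturally on each of its orbits on fibres.
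\end{lemma}
\begin{proof}
The group $M/R$ is a direct power of a simple group $T$, and $T$ is not a $\pi$-group by the choice of $R$. Let $\Lambda$ be an $M$-orbit on vertices. It consists of $d>1$ fibres, where $d\mid n$. Let $K_\Lambda$ be the kernel of $M$ on these $d$ fibres, so that $M/K_\Lambda\cong T^j$ for some $j\geq1$.

We claim that $j=1$. If $T=\Z_p$ then $T^j$ is regular, so $p^j\mid n$. As $p>b$, we get $p\mid a$ and $j=1$. If $T$ is nonabelian, then the orbits of each direct factor have a common length $t>1$ dividing $d$. By Lemma \ref{simple} the factor acts on each of them as $A_t$. Suppose that $T_1,T_2$ are two factors. An element of $T_2$ fixing a $T_1$-orbit setwise centralises $A_t$ on it, and so fixes it pointwise. Hence $T_1\times T_2$ has orbits of length $t^2$, and $t^2\mid n$. This is impossible, since $t>b$ has a prime divisor dividing $a$. The claim follows.

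Let $L=O^\pi(M)$. Then $L\unlhd Y$ and $LR=M$, so $L/(L\cap K_\Lambda)\cong T$. Let $O\subseteq\Lambda$ be an $L$-orbit, and note that $L^O\neq1$. Let $J$ be a maximal normal subgroup of $L$ containing $L_{(O)}$, and hence containing $L_{(\Lambda)}$. If $L\cap K_\Lambda\not\leqslant J$, then $L/J$ is a quotient of the $\pi$-group $(L\cap K_\Lambda)/L_{(\Lambda)}$, which is impossible. Therefore $J=L\cap K_\Lambda$.

Lemma \ref{twinlemma} now shows that $L\cap K_\Lambda$ is independent of $\Lambda$. So it fixes every fibre, and equals $L\cap R$. Thus $M/R\cong L/(L\cap R)\cong T$.
\end{proof}

\subsection{The Alternating Case}

The group $R$ may be exponentially large although its orbits are small, so an extension of $R$ by $A_t$ could in principle be complicated. The absence of twins prevents this.

\begin{lemma}\label{complete}
Suppose that $Y/R$ has a nonabelian minimal normal subgroup $M/R\cong A_t$. Then either $\Gamma\cong K_t$, or $\Gamma\cong K_t\times\Gamma'$ and $Y=S_t\times\Aut\Gamma'$ for some twin-free $\Gamma'\in\F$.
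\end{lemma}
\begin{proof}
Identify $M/R$ with $A_t$. By Lemma \ref{minimal}, and since $t\neq6$, for each fibre $F$ the group $M_F/R$ is the stabiliser of a unique point of $\{1,\dots,t\}$. Call this point the \emph{colour} of the vertices of $F$. As $Y$ permutes the subgroups $M_F$ by conjugation, the $t$ colour classes form an invariant partition. So adjacent vertices have different colours.

Let $L=O^\pi(M)$. We claim that $L\cong A_t$ and that each $L$-orbit contains exactly one vertex of each colour. This is clear if $R=1$. So assume that $R\neq1$. Then $b>1$, and hence $t\geq9$.

For each fibre $F$, the group $M_F/M_{(F)}R\cong M^F/R^F$ is a quotient of the simple group $A_{t-1}$, and its order is at most $k!/k\leq(t-2)!$. Hence $M_F=M_{(F)}R$. Now let $\{v,w\}$ be an edge, with $v$ in the fibre $F$ and $w$ in the fibre $F'$, and put
\[
D=\langle M_{(F)},M_{(F')}\rangle,\qquad W=R_{(F)}R_{(F')}\unlhd R.
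\]
Two distinct point stabilisers generate $A_t$, so $DR=M$. Also $R$ normalises $D$. Thus $D\unlhd M$ and $M/D$ is a $\pi$-group, so $L\leqslant D$. On the other hand $[R,M_{(F)}]\leqslant R\cap M_{(F)}\leqslant W$, and likewise for $F'$. So $D$ normalises $W$ and acts trivially on $R/W$. It follows that $[R,L]\leqslant W$.

Let $z\in[R,L]$, and write $z=z_1z_2$ with $z_1\in R_{(F)}$ and $z_2\in R_{(F')}$. Then $\{v^z,w\}=\{v,w\}^{z_2}$ is an edge. This holds for every neighbour $w$ of $v$, so $v^z$ is a twin of $v$, and $v^z=v$. As $v$ was arbitrary, $[R,L]=1$.

Thus $L$ is a central extension of $A_t$ by the $\pi$-group $L\cap R$. It has no nontrivial $\pi$-quotient, so it is perfect. By Schur's theorem (see \cite[\S2.7]{Wil}), $L$ is $A_t$ or its double cover, in which double transpositions lift to elements of order $4$. In either case the preimage $L_F$ of $A_{t-1}$ is quasisimple. The group $L^F$ centralises the transitive group $R^F$, so $|L^F|\leq k<|A_{t-1}|$. Hence $L_F$ acts trivially on $F$, for every fibre $F$. In particular $L\cap R=1$, and the claim follows.

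We may now identify $V\Gamma$ with $\{1,\dots,t\}\times V\Gamma_L$, with $L$ acting naturally on the first coordinate. If $L$ is transitive then $\Gamma\cong K_t$. Otherwise the ends of every edge differ in both coordinates, and the $2$-transitivity of $A_t$ gives $\Gamma=K_t\times\Gamma_L$. As $Y$ preserves both coordinate partitions, $Y\leqslant S_t\times\Aut\Gamma_L$, and the reverse inclusion is clear. Finally $\Gamma_L\in\F$, and twins in $\Gamma_L$ would give twins in $\Gamma$.
\end{proof}

\subsection{The Affine Case}

\begin{lemma}\label{soluble}
Suppose that $X=Y/R$ has no nonabelian minimal normal subgroup. Then $\Gamma$ is a $b$-inflation of an affine graph $\Sigma(c,H,g)$, with the $R$-orbits as fibres, where $c\mid a$ and $X\cong\langle H,g\rangle$.
\end{lemma}
\begin{proof}
If $X=1$ there is a single fibre, and we take $c=1$. Suppose that $X\neq1$, so that no edge lies within a fibre. The Sylow subgroups of the socle $C$ of $X$ are elementary abelian and normal in $X$. By Lemma \ref{minimal}, $C$ is cyclic of order $c\mid a$. The homomorphism in Lemma \ref{split} is injective on the socle, and hence injective. So we may assume that $C\leqslant X\leqslant\Hol(\Z_c)$, with $C$ the translation group.

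Let $H$ be the stabiliser in $X$ of a vertex of $\Gamma_R$, and let $g\in X$ map this vertex to a neighbour. Then $H\cap C=1$. Since $\Gamma_R$ is connected and $X$ is transitive on its vertices and edges, $X=\langle H,g\rangle$ and $\Gamma_R\cong\Sigma(c,H,g)$.

It remains to reconstruct $\Gamma$. As $X/C$ is abelian and $C$ is a $\pi'$-group, $X$ has a normal Hall $\pi'$-subgroup $\overline N$, which is soluble. By the Schur--Zassenhaus theorem, $R$ has a complement $N$ in the preimage of $\overline N$, and all complements are conjugate. By the Frattini argument, $Y=RE$ with $E=N_Y(N)$.

The stabiliser in $N$ of a fibre is a $\pi'$-group, so it fixes the fibre pointwise. Therefore the union of any $\overline N$-orbit of fibres splits into exactly $k$ orbits of $N$, each meeting each of these fibres once. Number them $1,\dots,k$. Doing this for every $\overline N$-orbit identifies $V\Gamma$ with $V\Gamma_R\times\{1,\dots,k\}$.

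The $\overline N$-orbits on fibres have equal length, and the $\pi$-group $X/\overline N$ permutes them transitively. So the number of $N$-orbits on vertices is a $\pi$-number dividing $n$, and is at most $b$. Let $E_1$ be the kernel of the action of $E$ on these orbits, and let $X_1$ be its image in $X$. Then $X_1\unlhd X$ and $|X:X_1|\leq b!$. Moreover $E_1$ does not change the second coordinate of any vertex. Hence the matrix $\rho(x,y)$ recording adjacency between the fibres $x$ and $y$ is constant on $X_1$-orbits of arcs, as Construction \ref{inflation} requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{twins} we may assume that $\Gamma$ is twin-free, and we prove the result with $u=1$ by induction on the order. By Lemma \ref{minimal}, one of Lemmas \ref{complete} and \ref{soluble} applies. In the second case take $s=0$ and $\Delta=\Gamma$. In the first, either $\Gamma\cong K_t$, or we apply the inductive hypothesis to $\Gamma'$.
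\end{proof}

\begin{proof}[Proof of Corollary \ref{circulant}]
Take $b=\beta(n)$ in Theorem \ref{main}. Suppose that $\Delta$ is present and $c>1$. The form of $\Aut\Gamma$ shows that $\Delta$ is symmetric, so $X=\langle H,g\rangle$ is arc-transitive on $\Sigma(c,H,g)$. Then $g^{-1}\in HgH$, so $g^2\in CH$ and $m=|X:CH|\leq2$. As $|V\Delta|=kcm$ and $a$ is odd, $\gcd(a,|V\Delta|)=c$. Since $c$ is coprime to $|R|$, a generator of $C$ lifts to an automorphism of $\Delta$ of order $c$. This is semiregular on fibres, and so on vertices. If $c=1$, use the identity of $\Delta$ instead.

Choose semiregular permutations of order $\gcd(a,t_i)$ on $K_{t_i}$, and of order $\gcd(a,u)$ on $\overline{K_u}$. The orders of all the chosen permutations are pairwise coprime with product $a$. Acting coordinatewise, they give an automorphism of $\Gamma$ with all cycles of length $a$, and so with $b$ cycles. The last assertion follows from Theorem \ref{density}, proved below.
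\end{proof}

\subsection{The Square-free Case}

For square-free orders we can allow exceptional divisors. We use the theorem of Dobson, Malni\v c, Maru\v si\v c and Nowitz \cite{DMMN} that a minimal normal subgroup of a transitive $2$-closed group of square-free degree induces a simple group on each of its orbits. Automorphism groups of graphs are $2$-closed.

\begin{theorem}\label{squarefree}
Let $\Gamma\in\F$ be twin-free of square-free order. Then there are a divisor $c$ of $|V\Gamma|$ and nonabelian simple groups $T_1,\dots,T_r$, with $r\geq0$, such that
\[
\Z_c\times T_1\times\dots\times T_r\leqslant\Aut\Gamma\leqslant\Hol(\Z_c)\times\Aut T_1\times\dots\times\Aut T_r.
\]
\end{theorem}
\begin{proof}
Let $L$ be a nontrivial elementary abelian normal subgroup, or a nonabelian minimal normal subgroup, of $Y=\Aut\Gamma$. For each $L$-orbit $O$ the group $L^O$ is simple. In the first case this is because it is regular of square-free degree, and in the second it is \cite{DMMN}. By Lemma \ref{twinlemma}, $L_{(O)}$ is independent of $O$, and so trivial. Hence $L$ is simple.

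So the socle of $Y$ is $C\times T_1\times\dots\times T_r$, with $C$ cyclic of order $c$ dividing $|V\Gamma|$, and with each $T_i$ nonabelian simple and normal in $Y$. Combine the homomorphism of Lemma \ref{split}, which kills the perfect groups $T_i$, with the conjugation actions on the $T_i$. The resulting map sends the socle isomorphically onto $\Z_c\times\prod T_i$, and so is injective.
\end{proof}

\section{Admissible Factorisations}\label{arithmetic}

From now on $p$, $r$ and $\ell$ denote primes.

\subsection{Exceptional Divisors}

\begin{lemma}\label{sparse}
There are $O(\sqrt x)$ exceptional integers up to $x$ which are not of the form $p+1$.
\end{lemma}
\begin{proof}
By \cite{CNT}, the number of $m\leq x$ for which there is a primitive group of degree $m$ other than $A_m$ and $S_m$ is twice the number of primes up to $x$, plus $O(\sqrt x)$. The groups $\Z_p$ and $\PSL(2,p)$ show that $p$ and $p+1$ are such degrees for all $p\geq5$. So $O(\sqrt x)$ other degrees remain, and it suffices to count exceptional primes. These are $11$, $23$ and primes $(q^d-1)/(q-1)$ with $q$ a prime power (see \cite[Table 2]{CP}). If $d=2$ then $q$ is a power of $2$, while if $d\geq3$ then $q\leq x^{1/(d-1)}$. This gives $O(\sqrt x)$ values in all.
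\end{proof}

By partial summation, the integers counted in Lemma \ref{sparse} which exceed $y$ have reciprocal sum $O(y^{-1/2})$. So their multiples have upper density $O(y^{-1/2})$.

\begin{remark}\label{positive}
The integers with no prime factor up to $y$ have density $\gg1/\log y$. Their divisors are odd. So those with an exceptional divisor or a repeated prime factor have upper density $O(y^{-1/2})$. Taking $y$ large shows that $\beta(n)=1$ on a set of positive lower density.
\end{remark}

The numbers $p+1$ have divergent reciprocal sum, and need a separate argument. The next lemma is the analogue of a theorem of Erd\H os and Wagstaff \cite{EW} on divisors $p-1$, and the proof follows their idea.

\begin{lemma}\label{shifted}
The upper density of the integers with a divisor $p+1>y$ tends to $0$ as $y\to\infty$.
\end{lemma}
\begin{proof}
Let $\Omega(m)$ count the prime factors of $m$ with multiplicity, and let $\Omega(m,t)$ count those which are at most $t$. For fixed $\lambda\in(0,2)$, and uniformly for $x\geq1$ and $t\geq2$, we have the standard bound \cite[Chapter 0]{HT}
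\begin{equation}\label{mean}
\sum_{m\leq x}\lambda^{\Omega(m,t)}\ll x\,(\log\min\{t,2x\})^{\lambda-1}.
\end{equation}
We also need the estimate
\begin{equation}\label{primes}
\sum_{p+1\leq t}2^{-\Omega(p+1)}\ll t(\log t)^{-1.49}.
\end{equation}
To prove it, let $t$ be large and put $w=t^{1/v}$ with $v=4\log\log t$. Only $O(te^{-v/2})=O(t/\log^2t)$ integers up to $t$ have no prime factor above $w$ \cite[Chapter III.5]{Ten}. In the other terms $p+1=mr$ with $r>w$ and $m\leq t/w$. For fixed $m$, the upper bound sieve \cite[Theorem 3.12]{HR} gives $O(t/(\varphi(m)\log^2w))$ primes $r\leq t/m$ with $mr-1$ prime. By its Euler product, $\sum_{m\leq t}2^{-\Omega(m)}/\varphi(m)\ll(\log t)^{1/2}$. So the sum in \eqref{primes} is $O(t(\log\log t)^2(\log t)^{-3/2})$, which suffices.

Call $n$ \emph{typical} if $\Omega(n,t)\leq1.2\log\log t$ for all $t\geq y$. If $n$ is not typical, then $\Omega(n,\exp e^j)>1.2(j-1)$ for some integer $j\geq\log\log y$. By \eqref{mean} with $\lambda=1.2$, the number of such $n\leq x$ is
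\[
\ll x\sum_{j\geq\log\log y}e^{(0.2-1.2\log1.2)j}\ll x(\log y)^{-0.01}.
\]

If $n=(p+1)m$ is typical and $p+1>y$ then, as $1.2\log2<0.84$,
\[
1\leq(\log(p+1))^{0.84}\,2^{-\Omega(p+1)}\,2^{-\Omega(m,p+1)}.
\]
Sum this over $m\leq x/(p+1)$ using \eqref{mean}, and then over $2^i\leq p+1<2^{i+1}$ using \eqref{primes}. With $I=\log_2x$, the number of such $n\leq x$ is
\[
\ll x\sum_{\log_2y-1\leq i\leq I}i^{-0.65}\bigl(i^{-1/2}+(I-i+1)^{-1/2}\bigr)
\ll x\bigl((\log y)^{-0.15}+I^{-0.15}\bigr).
\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{density}}

By Lemmas \ref{sparse} and \ref{shifted} we can choose a large $y$ such that, outside a set of upper density $\varepsilon/2$, the integer $n$ has no exceptional divisor above $y$ and no repeated prime factor above $y$. It remains to find a wide gap among the prime factors of $n$.

Let $h$ be a large integer, and put $z_j=y^{h^{2j}}$ for $0\leq j\leq h^3$. By Mertens' theorem, the integers with no prime factor in $(z_j,z_{j+1}]$ have density at least $1/(2h^2)$. These conditions are independent for different $j$, by the Chinese remainder theorem. So the integers with a prime factor in each of the $h^3$ intervals have density at most $e^{-h/2}$.

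Let $n_z$ be the largest divisor of $n$ with no prime factor above $z$. Then $\log n_z$ is the sum of $\log p$ over the prime powers $p^i\mid n$ with $p\leq z$. Hence
\[
\frac1x\sum_{n\leq x}(\log n_z)^2\leq\Bigl(\sum_{p\leq z}\frac{\log p}{p-1}\Bigr)^2+\sum_{p\leq z}\sum_{i\geq1}\frac{(2i-1)\log^2p}{p^i}\ll\log^2z.
\]
So the integers with $n_{z_j}>z_{j+1}$ have upper density $O(h^{-4})$, and those for which this occurs for some $j<h^3$ have upper density $O(1/h)$.

Fix $h$ so that the two sets just discarded have total upper density at most $\varepsilon/2$. For each remaining $n$ there is a $j<h^3$ such that $n$ has no prime factor in $(z_j,z_{j+1}]$ and $b=n_{z_j}\leq z_{j+1}$. Every prime divisor of $a=n/b$ exceeds $z_{j+1}$, and so exceeds both $b$ and $y$. Thus $a$ is odd and square-free. Every exceptional divisor of $n$ is at most $y\leq z_j$, and so divides $b$. Hence $n=ab$ is admissible, and we may take $b_0=z_{h^3}$. \qed

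\section{Redundancy and Enumeration}\label{enumeration}

Put $\theta(n)=\prod_{r\mid n}\gcd(r-1,n)$. If $c$ is a square-free divisor of $n$, then $\Z_c^*$ has at most $\theta(n)$ elements of order dividing $n$.

\begin{proposition}\label{bounds}
For each $b$ there is a constant $\kappa\geq1$ with the following property. If $n=ab$ is admissible, $a>1$ and $\omega=\Omega(n)$, then
\[
\kappa^{-\omega}G(n)\leq f_{\rm sym}(n)\leq f(n)\leq\kappa^\omega(\omega+4)^\omega\,\theta(n)^3\,G(n).
\]
\end{proposition}
\begin{proof}
Note that every subgroup or quotient of $\Z_a^*$ is a product of at most $\omega$ cyclic groups.

\emph{The lower bound.} For each subgroup $B$ of $\Z_a^*$ containing $-1$, the graph $\Cay(\Z_a,B)[\overline{K_b}]$ is connected and symmetric of order $n$. Apart possibly from $0$, its eigenvalues are the numbers $b\sum_{x\in B}\zeta^{jx}$ for $j\in\Z_a$, where $\zeta$ is a primitive $a$th root of unity. As $a$ is square-free, the primitive $a$th roots of unity are linearly independent over $\Q$. So the elements of $\mathrm{Gal}(\Q(\zeta)/\Q)=\Z_a^*$ fixing all the eigenvalues are exactly those of $B$. These graphs are therefore pairwise nonisomorphic.

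Every subgroup of $\Z_a^*$ has index at most $2$ in some such $B$, and $B$ has at most $2^\omega$ subgroups of index at most $2$. Hence $f_{\rm sym}(n)\geq2^{-\omega}G(a)$. A subgroup $S$ of $\Z_n^*=\Z_a^*\times\Z_b^*$ is determined by $S\cap\Z_a^*$, its projection $P\leqslant\Z_b^*$, and a homomorphism $P\to\Z_a^*/(S\cap\Z_a^*)$. So $G(n)\leq G(a)\,2^b\,b^\omega$, and the lower bound follows.

\emph{The upper bound.} In Theorem \ref{main} we have $n=u\,k\,c\,m\,t_1\cdots t_s$, where $k$ is the fibre size, $cm$ is the order of the affine graph, and $s\leq\omega$. (Put $k=c=m=1$ if $\Delta$ is omitted.) There are at most $(\omega+4)^\omega$ such factorisations. Fix one. If $c=1$, the number of choices for $\Delta$ is bounded in terms of $b$, so let $c>1$.

We first count the affine graphs. The group $B\cong H$ of multipliers of $H$ can be chosen in $G(c)\leq G(n)$ ways. If $\alpha$ is the multiplier of $g$, then $\alpha B$ has order $m\mid n$ in $\Z_c^*/B$. This quotient is isomorphic to a subgroup of $\Z_c^*$, so there are at most $\theta(n)$ choices for $\alpha B$. The graph depends on $g$ only through $Hg$, so we may fix $\alpha$.

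It remains to choose, for each $p\mid c$, the translation parts of the projections of $H$ and $g$ to $\AGL(1,p)$. We may conjugate in each factor $\AGL(1,p)$ separately, without changing the multipliers or the isomorphism type of the graph. Let $\gamma_p$ be the translation part of $g$, and let $\theta_p$ be the number of elements of order dividing $p$ in $\Z_c^*$.
\begin{itemize}
\item If $B$ is nontrivial modulo $p$, then the projection of $H$ is abelian and contains a map with a unique fixed point. So it fixes that point, which we may take to be $0$. It is then determined by $B$. Conjugating by a scalar, we may assume that $\gamma_p\in\{0,1\}$.
\item If $B$ is trivial modulo $p$, then $H$ acts by translations, through one of at most $\theta_p$ homomorphisms $B\to\Z_p$. For the trivial homomorphism we may again assume that $\gamma_p\in\{0,1\}$. For a nontrivial one there are $p\leq\theta_p$ choices for $\gamma_p$.
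\end{itemize}
So each $p$ contributes at most $2\theta_p^2$ choices. Since $\prod_{p\mid c}\theta_p\leq\theta(n)$, there are at most $2^\omega\theta(n)^3G(n)$ pairs $(H,g)$ to consider.

Finally we count the inflations for a given pair. The group $X=\langle H,g\rangle$ is generated by $\omega+1$ elements, and $X_1$ is the kernel of a homomorphism $X\to S_{b!}$. So there are at most $((b!)!)^{\omega+1}$ choices for $X_1$. It has at most $2\cdot b!$ orbits on arcs, so there are at most $2^{2b^2\cdot b!}$ choices for $\rho$. Multiplying these estimates gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We use the standard estimate that the primes $r\leq x$ with $r\equiv1\pmod d$ have reciprocal sum $O((\log\log x+\log d)/\varphi(d))$, uniformly in $d\geq2$ (see \cite[Section 2]{MT}). Now $\log\theta(n)$ is the sum of $\log\ell$ over the pairs $(\ell^i,r)$ with $i\geq1$, $\ell^ir\mid n$ and $r\equiv1\pmod{\ell^i}$. Hence
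\[
\sum_{n\leq x}\log\theta(n)\ll x\sum_{\ell^i}\frac{\log\ell}{\ell^i}\cdot\frac{\log\log x+\log\ell^i}{\varphi(\ell^i)}\ll x\log\log x.
\]
So $\log\theta(n)\leq\log\log n\cdot\log\log\log n$ for almost all $n$. By the Hardy--Ramanujan theorem, also $\Omega(n)\leq2\log\log n$ for almost all $n$.

Fix $\varepsilon>0$, and take $b_0$ as in Theorem \ref{density}. If $n$ satisfies the two inequalities above, $\beta(n)\leq b_0$, and $n$ is large in terms of $b_0$, then Proposition \ref{bounds} gives
\[
|\log f(n)-\log G(n)|\leq6\log\log n\cdot\log\log\log n,
\]
and the same for $f_{\rm sym}(n)$. These inequalities do not involve $\varepsilon$, and they fail on a set of upper density at most $\varepsilon$. They therefore hold for almost all $n$. The error is $o((\log\log n)^{3/2})$, so the remaining assertions follow from the theorem of Martin and Troupe.
\end{proof}

\end{document}
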